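\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\mathtt{Transience}}
\newcommand{\Safety}{\mathtt{Safety}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{Transience in Countable MDPs via Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run of a Markov decision process (MDP) satisfies $\Tr$ if it visits each state only finitely often. We give a short, self-contained proof of the following theorem of Kiefer, Mayr, Shirmohammadi and Totzke. In every countable MDP, finitely branching or not:
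\begin{enumerate}
\item for each $\eps>0$, one memoryless deterministic (MD) strategy attains at least a fraction $1-\eps$ of the value of $\Tr$ from all states;
\item one MD strategy is optimal from all states where the value can be attained.
\end{enumerate}
The proof approximates the value from below by a function that the controller can strictly increase in expectation wherever it is positive. Beyond elementary measure theory, it uses only the convergence of bounded submartingales.
\end{abstract}

\section{Introduction}

\epigraph{Does the road wind up-hill all the way?\\ Yes, to the very end.}{\textit{Christina Rossetti, ``Up-Hill'' \cite{Rossetti}}}

A traveller who only walks uphill never sees the same place twice, and needs no memory to achieve this. We show that in a countable MDP this is, up to an arbitrarily small loss, the best way to avoid repetition. One can assign heights to the states so that every memoryless strategy that goes uphill is nearly optimal, wherever it starts.

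\topic{Background.}
In an MDP, some states belong to a controller and the others to chance. The \emph{strategy complexity} of an objective is the memory and randomization that the controller needs in order to play it well. Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST21} studied the objective $\Tr$, which asks that every state be visited finitely often. Their main theorem \cite[Theorem~8]{KMST21} says that MD strategies suffice, both for uniformly $\eps$-optimal play and for optimal play where that is possible. They also strengthen the additive error to a multiplicative one \cite[Corollary~15]{KMST21}. The theorem has since been applied to payoff objectives~\cite{MM22}.

Following the value function is not enough to prove it. A controlled state may have no successor of maximal value, and a strategy that always preserves the value may circle forever.

\topic{Earlier proofs.}
The proof in \cite{KMST21} has five stages. It reduces to finite branching. It builds a 1-bit strategy from a nested sequence of finite sets of states. It removes the bit by solving a total-cost problem. It makes the strategy uniform by an extension of Ornstein's plastering construction~\cite{Ornstein}. Finally, it uses conditioned MDPs to obtain multiplicative errors and, with L\'evy's zero-one law, optimal strategies.

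The same authors later extended the $\eps$-optimal half of the theorem to concurrent stochastic games in which the opponent has finite action sets~\cite{KMST25}. This yields a second proof of that half for MDPs, in which the strategy is constructed state by state.

\topic{Our contributions.}
We prove both halves, with multiplicative errors, from one notion. A \emph{potential} is a function from states to $[0,1]$ that can be strictly increased in expectation, in one step, wherever it is positive.
\begin{enumerate}
\item An MD strategy that climbs a potential achieves $\Tr$ with probability at least the potential of the initial state (Lemma~\ref{lem:climb}).
\item Discounting each state slightly yields a potential close to the value at a given state (Lemma~\ref{lem:local}).
\item A pointwise maximum of rescaled potentials is close to the value at all states (Lemma~\ref{lem:uniform}).
\end{enumerate}
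The $\eps$-optimal half is then immediate. The optimal half follows by mixing a potential with the value function. None of the five stages above is needed. Nor is there a state-by-state construction, in which one must control the effect of each choice on the later ones and on the limit. Our potentials are chosen independently of each other, and the strategy is read off from their maximum.

Several ingredients have precedents. Lemma~\ref{lem:climb} is a drift criterion of a classical kind; see Foster~\cite{Foster} and Breiman~\cite{Breiman}. Approximation by discounted problems is a standard tool \cite{Blackwell}, and discounted values are used as drift certificates in~\cite{Abate}. Charging a small state-dependent price for each visit is the idea behind the costs in \cite[Lemma~6]{KMST21}. As we recall it, the construction in~\cite{KMST25} uses small leaks to a losing sink, which is the same device as our discount factors. Restricting to value-preserving moves is also standard \cite{DS,KMSW17}. What we add is to fit all discount factors at once to an arbitrary strategy, to obtain uniformity from a maximum, and to obtain optimality from a mixture.

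\section{Preliminaries}

\noindent\textbf{Markov Decision Processes.}
An MDP $\M$ has a countable set $S$ of states, each either \emph{controlled} or \emph{random}, and a transition relation $\to$ on $S$. Each state has at least one successor and may have infinitely many. Each random state $s$ carries a probability distribution $P(s)$ on its successors. We assume that $P(s)(t)>0$ for all successors $t$, since transitions of probability zero can be deleted.

\topic{Strategies and Probability Measures.}
A \emph{run} is an infinite path $X_0X_1\cdots$. A \emph{strategy} $\tau$ maps each finite path ending in a controlled state to a distribution on the successors of that state. An \emph{MD strategy} $\sigma$ always moves from a controlled state $s$ to one fixed successor $\sigma(s)$. We write $\Prob_{s,\tau}$ and $\E_{s,\tau}$ for probability and expectation over the runs from $s$ under $\tau$.

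Given $s$ and $\tau$, let $p(t)=\Prob_{s,\tau}(X_1=t)$, and let $\tau'$ be the strategy that remains after the first step, $\tau'(\rho)=\tau(s\rho)$. For every bounded measurable function $g$ on runs,
\begin{equation}\label{eq:step}
\E_{s,\tau}\,g(X_1X_2\cdots)\;=\;\sum_t p(t)\,\E_{t,\tau'}\,g(X_0X_1\cdots).
\end{equation}

\topic{Transience and Values.}
Let $N_t$ be the number of $n\ge0$ with $X_n=t$. The objective $\Tr$ is the event that $N_t<\infty$ for all $t\in S$. It does not depend on any finite prefix of the run. The \emph{value} of $s$ is $\val(s)=\sup_\tau\Prob_{s,\tau}(\Tr)$, and a strategy attaining this supremum is \emph{optimal from $s$}.

\topic{The Bellman Operator.}
For $f\colon S\to[0,1]$ let
\[
Bf(s)=\begin{cases}
\sup_{s\to t}f(t)&\text{if $s$ is controlled,}\\[2pt]
\sum_t P(s)(t)\,f(t)&\text{if $s$ is random.}
\end{cases}
\]
The operator $B$ is monotone and commutes with multiplication by constants in $[0,1]$. For $p$ as in~\eqref{eq:step} we have $\sum_t p(t)f(t)\le Bf(s)$. Moreover $B\val\le\val$, because after any first step the controller can switch to a strategy that comes arbitrarily close to the value of the state reached.

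\section{Potentials for Transience}

Throughout this section, $\M$ is an arbitrary countable MDP.

\begin{definition}
A function $u\colon S\to[0,1]$ is a \emph{potential} if $Bu(s)>u(s)$ whenever $u(s)>0$. An MD strategy $\sigma$ \emph{climbs} $u$ if $u(\sigma(s))>u(s)$ for all controlled states $s$ with $u(s)>0$.
\end{definition}

Every potential is climbed by some MD strategy. Since the inequality is strict, the supremum in $Bu(s)$ need not be attained, and infinite branching causes no difficulty.

For example, take controlled states $s_0,s_1,\dots$ with transitions $s_0\to s_0$ and $s_k\to s_{k+1}$ for all $k\ge 0$. All values are $1$, so the value function does not warn against the loop. For $0<\eps<1$, the potential $u(s_k)=1-\eps2^{-k}$ rules the loop out.

\begin{lemma}\label{lem:climb}
If $\sigma$ climbs a potential $u$, then $\Prob_{s,\sigma}(\Tr)\ge u(s)$ for all $s\in S$. In particular, every potential satisfies $u\le\val$.
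\end{lemma}

\begin{proof}
Under $\sigma$ the run is a Markov chain. The drift $d(t)=\E_{t,\sigma}\,u(X_1)-u(t)$ is positive if $u(t)>0$, and nonnegative if $u(t)=0$. So $u(X_n)$ is a submartingale with values in $[0,1]$. By the martingale convergence theorem \cite[Section~35]{Billingsley}, it converges almost surely and in mean to some $U\in[0,1]$. Telescoping gives
\[
0\;\le\;\E_{s,\sigma}\sum_{n\ge0}d(X_n)\;=\;\E_{s,\sigma}\,U-u(s)\;\le\;1 .
\]
Hence $\sum_n d(X_n)$ is almost surely finite, so almost surely every state with $u>0$ is visited finitely often. Almost every run outside $\Tr$ therefore visits a state with $u=0$ infinitely often, which forces $U=0$. Thus $\Prob_{s,\sigma}(\Tr)\ge\E_{s,\sigma}\,U\ge u(s)$.
\end{proof}

Next we show that potentials come arbitrarily close to the value at any one state.

\begin{lemma}\label{lem:local}
For every $s\in S$ we have $\val(s)=\sup\{u(s)\mid u\text{ is a potential}\}$.
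\end{lemma}

\begin{proof}
Given discount factors $\lambda\colon S\to(0,1)$, define
\[
W=\prod_{n\ge0}\lambda(X_n)=\prod_{t\in S}\lambda(t)^{N_t}
\qquad\text{and}\qquad
u_\lambda(s)=\sup_\tau\E_{s,\tau}\,W .
\]
Splitting off the first factor of $W$ and using~\eqref{eq:step}, we get for all $s$ and $\tau$
\[
\E_{s,\tau}\,W\;=\;\lambda(s)\sum_t p(t)\,\E_{t,\tau'}\,W\;\le\;\lambda(s)\,Bu_\lambda(s).
\]
So $u_\lambda(s)\le\lambda(s)\,Bu_\lambda(s)$. As $\lambda(s)<1$, the function $u_\lambda$ is a potential.

Now fix $s$, a strategy $\tau$ and $\delta>0$, and choose numbers $\delta_t>0$ with $\sum_{t\in S}\delta_t=\delta$. Each $N_t$ is finite on $\Tr$. By dominated convergence we can therefore choose $\lambda(t)$ so close to $1$ that
\[
\E_{s,\tau}\big[\one_{\Tr}\cdot(1-\lambda(t)^{N_t})\big]\;\le\;\delta_t .
\]
Since $1-\prod_t x_t\le\sum_t(1-x_t)$ for numbers $x_t\in[0,1]$, it follows that
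\[
\Prob_{s,\tau}(\Tr)-u_\lambda(s)\;\le\;\E_{s,\tau}\big[\one_{\Tr}\cdot(1-W)\big]\;\le\;\delta .
\]
As $\tau$ and $\delta$ were arbitrary, the supremum is at least $\val(s)$. By Lemma~\ref{lem:climb} it is at most $\val(s)$.
\end{proof}

A supremum of potentials need not be a potential, as $\val$ in the example above shows. It is one, however, if it is attained at every state. We arrange this by scaling the potentials with strictly decreasing factors.

\begin{lemma}\label{lem:uniform}
For every $\eps\in(0,1)$ there is a potential $u$ with $u\ge(1-\eps)\,\val$.
\end{lemma}

\begin{proof}
List the states as $s_1,s_2,\dots$, with repetitions if $S$ is finite, and fix numbers $1>a_1>a_2>\dots>1-\eps$. Since $a_{i+1}<a_i$, Lemma~\ref{lem:local} provides potentials $u_i$ with
\[
a_i\,u_i(s_i)\;\ge\;a_{i+1}\,\val(s_i).
\]
Let $u=\sup_i a_iu_i$. Then $u\ge(1-\eps)\,\val$.

Consider a state $s=s_i$. For $j>i$ we have $u_j\le\val$, and so
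\[
a_j\,u_j(s)\;\le\;a_{i+1}\,\val(s)\;\le\;a_i\,u_i(s).
\]
Hence $u(s)=a_ku_k(s)$ for some $k\le i$. If $u(s)>0$ then $u_k(s)>0$, and therefore
\[
u(s)\;=\;a_k\,u_k(s)\;<\;a_k\,Bu_k(s)\;\le\;Bu(s).\qedhere
\]
\end{proof}

\section{MD Strategies for Transience}

We can now prove the main theorem of \cite{KMST21} in its multiplicative form.

\begin{theorem}\label{thm:main}
In every countable MDP the following hold.
\begin{enumerate}
\item For every $\eps\in(0,1)$ there is an MD strategy $\sigma$ such that, for all states $s$,
\[
\Prob_{s,\sigma}(\Tr)\;\ge\;(1-\eps)\,\val(s)\;\ge\;\val(s)-\eps .
\]
\item There is an MD strategy that is optimal from every state from which some strategy is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\sigma$ climb the potential of Lemma~\ref{lem:uniform} and apply Lemma~\ref{lem:climb}.

For (2), let $O$ be the set of states from which some strategy is optimal. Call a transition $s\to t$ \emph{good} if $s,t\in O$ and, in case $s$ is controlled, $\val(t)=\val(s)$. Let $\tau$ be optimal from $s\in O$. By~\eqref{eq:step},
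\begin{equation}\label{eq:tight}
\val(s)\;=\;\sum_t p(t)\,\Prob_{t,\tau'}(\Tr)\;\le\;\sum_t p(t)\,\val(t)\;\le\;B\val(s)\;\le\;\val(s),
\end{equation}
so equality holds throughout. Thus, whenever $p(t)>0$, the strategy $\tau'$ is optimal from $t$ and the transition $s\to t$ is good. By induction, $\tau$ almost surely uses only good transitions.

In particular, every state of $O$ has a good outgoing transition, and all transitions from random states of $O$ are good. So $O$ with the good transitions is an MDP $\M'$. Its states have the same values as in $\M$, since it only restricts the controller and still allows optimal play. In $\M'$ every step preserves $\val$ in expectation. This holds at controlled states by the definition of good transitions, and at random states by~\eqref{eq:tight}.

By Lemmas~\ref{lem:uniform} and~\ref{lem:climb}, $\M'$ has a potential $u$ with $\frac12\val\le u\le\val$ on $O$. Let $\sigma$ climb $u$ in $\M'$. For $\delta\in(0,1)$ consider
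\[
w_\delta\;=\;(1-\delta)\,\val+\delta\,u .
\]
This function is positive exactly where $u$ is, and its expected change in any step of $\M'$ is $\delta$ times that of $u$. So $w_\delta$ is a potential of $\M'$, and the same $\sigma$ climbs it. Lemma~\ref{lem:climb} gives $\Prob_{s,\sigma}(\Tr)\ge(1-\delta)\,\val(s)$ for all $s\in O$. Letting $\delta\to0$ shows that $\sigma$ is optimal from all of $O$. Runs under $\sigma$ never leave $O$, so we may extend $\sigma$ to $\M$ arbitrarily.
\end{proof}

\section{Safety in Universally Transient MDPs}

An MDP is \emph{universally transient} if $\Prob_{s,\tau}(\Tr)=1$ for all $s$ and $\tau$. For $T\subseteq S$, the objective $\Safety(T)$ is to never visit $T$. The results of \cite{KMST21} on co-B\"uchi and parity objectives in such MDPs rest on a theorem about safety \cite[Theorem~9]{KMST21}, which has its own proof there. It also follows directly from Theorem~\ref{thm:main}.

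\begin{corollary}
In a universally transient countable MDP $\M$, both parts of Theorem~\ref{thm:main} hold with $\Safety(T)$ and its value in place of $\Tr$ and $\val$.
\end{corollary}

\begin{proof}
Obtain $\M_T$ by replacing the outgoing transitions of each state in $T$ by a self-loop. The two MDPs, and their strategies, agree until $T$ is visited. Runs of $\M_T$ that visit $T$ violate $\Tr$. Runs that avoid $T$ have the same measure as in $\M$, so almost all of them satisfy $\Tr$. Hence, for every initial state and strategy, the probability of $\Tr$ in $\M_T$ equals that of $\Safety(T)$ in $\M$. Apply Theorem~\ref{thm:main} to $\M_T$.
\end{proof}

\section{Conclusion}

In a countable MDP, the value of $\Tr$ is the supremum of all potentials, and a single potential approximates it within any prescribed factor at all states. Climbing that potential is a nearly optimal MD strategy, and its quality can be certified by one inequality per state.

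The proof of Lemma~\ref{lem:local} fits the discount factors to a single probability measure on runs. In a stochastic game they would have to suit all strategies of the opponent at once, so our argument does not by itself recover the theorem on games in~\cite{KMST25}.

\begin{thebibliography}{99}

\bibitem{Abate}
A.~Abate, D.~Contro, M.~Giacobbe, A.~Mart\'inez-Su\~n\'e, and D.~Roy.
Value functions as supermartingale certificates.
arXiv:2605.31524, 2026.

\bibitem{Billingsley}
P.~Billingsley.
\emph{Probability and Measure}. Wiley, third edition, 1995.

\bibitem{Blackwell}
D.~Blackwell.
Positive dynamic programming.
In \emph{Proc.\ Fifth Berkeley Symposium on Mathematical Statistics and Probability}, pages 415--418, 1967.

\bibitem{Breiman}
L.~Breiman.
On transient Markov chains with application to the uniqueness problem for Markov processes.
\emph{Ann.\ Math.\ Statist.}, 28(2):499--503, 1957.

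\bibitem{DS}
L.~E. Dubins and L.~J. Savage.
\emph{How to Gamble If You Must: Inequalities for Stochastic Processes}. McGraw-Hill, 1965.

\bibitem{Foster}
F.~G. Foster.
On the stochastic matrices associated with certain queuing processes.
\emph{Ann.\ Math.\ Statist.}, 24(3):355--360, 1953.

\bibitem{KMST21}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Transience in countable MDPs.
In \emph{CONCUR}, LIPIcs 203, 2021. Full version: arXiv:2012.13739.

\bibitem{KMST25}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Strategy complexity of B\"uchi and Transience objectives in concurrent stochastic games.
In \emph{ACM Conference on Economics and Computation (EC)}, 2025. Full version: arXiv:2404.15483.

\bibitem{KMSW17}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and D.~Wojtczak.
Parity objectives in countable MDPs.
In \emph{LICS}, 2017.

\bibitem{MM22}
R.~Mayr and E.~Munday.
Strategy complexity of limsup and liminf threshold objectives in countable MDPs, with applications to optimal expected payoffs.
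arXiv:2211.13259, 2022.

\bibitem{Ornstein}
D.~Ornstein.
On the existence of stationary optimal strategies.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 20:563--569, 1969.

\bibitem{Rossetti}
C.~Rossetti.
Up-Hill.
In \emph{Goblin Market and Other Poems}. Macmillan, 1862.

\end{thebibliography}

\end{document}
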